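\documentclass{elsart}
\usepackage{amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\twomat}[4]{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}
\title{A Proof of the Norm Compression Inequality for $2\times 2$ Partitioned Block Matrices}
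\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that, for arbitrary complex blocks and every $p\ge2$, the Schatten $p$-norm satisfies
$$
\left\|\twomat{A_1}{A_2}{B_1}{B_2}\right\|_p \le
\left\|\twomat{\|A_1\|_p}{\|A_2\|_p}{\|B_1\|_p}{\|B_2\|_p}\right\|_p,
$$
and that the opposite inequality holds for $1\le p\le2$.
This settles the case $N=2$ of Audenaert's conjecture on $2\times N$ block matrices.
It contains Hanner's inequality for matrices and the inequalities of King, of King and Nathanson, and of Fang.
For every $N$ we also prove the conjecture when the blocks are diagonal,
and when at most one block column has two non-zero blocks.
The general case $N\ge3$ remains open.
\end{abstract}
\end{frontmatter}

\section{Introduction}
How much do the norms of the blocks of a partitioned matrix say about the norm of the whole?
We study this question for the Schatten norms $\|A\|_p=(\trace|A|^p)^{1/p}$ and for matrices with two block rows,
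$$
T=[T_{(ij)}]=\left(\begin{array}{cccc}A_1&A_2&\cdots&A_N\\ B_1&B_2&\cdots&B_N\end{array}\right).
$$
The $2\times N$ scalar matrix $\cC_p(T)=[\,\|T_{(ij)}\|_p\,]$ is called the \textit{norm compression} of $T$.
Audenaert \cite{aud} (see also \cite[Section 5]{ak}) conjectured that
\begin{eqnarray}
\|T\|_p &\ge& \|\cC_p(T)\|_p,\qquad 1\le p\le2, \label{eq:low}\\
\|T\|_p &\le& \|\cC_p(T)\|_p,\qquad p\ge2. \label{eq:high}
\end{eqnarray}
Non-negative $1\times1$ blocks give equality, so neither bound can be improved in terms of the block norms.

Apart from the trivial exponent $p=2$, the following cases are known.
\begin{enumerate}
\item For $N=2$ and all $p$, King \cite{king} treated positive semi-definite (PSD) $T$,
and King and Nathanson \cite{kn} treated diagonal blocks.
The question for general $2\times2$ block matrices is already raised in \cite{kn}.
\item For all $N$, Audenaert \cite{aud} proved the case $p\ge4$. For all $p$ he proved the cases where
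$\cC_p(T)$ has rank 1, where all blocks have rank 1, and where the blocks within each row are proportional.
\item The choice $N=2$, $A_1=B_2$, $A_2=B_1$ is Hanner's inequality for matrices.
Ball, Carlen and Lieb \cite{bcl} proved it for $p\le4/3$ and $p\ge4$, and Hein\"avaara \cite{hei} for all $p$,
by means of his tracial joint spectral measures.
\item For $N=2$ and $2<p<4$, Fang \cite{fang} recently proved (\ref{eq:high}) when one of the four blocks is zero,
extending an entropy inequality of Tang, Zhu, Bai and Wang \cite{tzbw}.
\end{enumerate}
To my knowledge, the case of four arbitrary blocks has remained open throughout the ranges $1<p<2$ and $2<p<4$.
The main result of this paper closes both.
\begin{theorem}\label{th:main}
Inequalities (\ref{eq:low}) and (\ref{eq:high}) hold, over their full ranges of $p$, in each of the following cases:
\begin{itemize}
\item[(a)] $N=2$, with arbitrary blocks;
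\item[(b)] $N$ is arbitrary, and there is at most one $k$ for which $A_k$ and $B_k$ are both non-zero;
\item[(c)] $N$ is arbitrary, and all blocks are diagonal.
\end{itemize}
\end{theorem}
Part (a) contains items 1, 3 and 4 above, none of which is used in its proof.
Part (b) extends Fang's inequality to all $N$ and to $1\le p\le2$.
Part (c) answers the question left open in \cite[Section 5]{aud}.
I have not been able to prove the conjecture for arbitrary blocks when $N\ge3$.

Parts (a) and (b) come from a principle that transfers weighted inequalities from scalars to blocks.
For a real $2\times N$ matrix $w$, whose entries may have either sign, consider the inequality
\be\label{eq:W}
W(T):=\sum_{i,j}w_{ij}\|T_{(ij)}\|_p^p\le\|T\|_p^p .
\ee
Call $w$ \textit{admissible} if $N=2$, or if at most one column of $w$ has two strictly positive entries.
\begin{theorem}\label{th:transfer}
Let $1<p<2$ and let $w$ be admissible. If (\ref{eq:W}) holds whenever the blocks of $T$ are complex scalars,
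then it holds for blocks of every size.
\end{theorem}

Sections \ref{sec:dual} and \ref{sec:red} deduce parts (a) and (b) from Theorem \ref{th:transfer}
and a convexity statement about scalar matrices.
Most of the work is in Section \ref{sec:proof}, where Theorem \ref{th:transfer} is proved in three steps:
\begin{itemize}
\item If $T$ is extremal, so is $T\oplus zT$ for each $z>0$. We compute the second variation along a deformation that couples the two summands.
\item A suitable average over $z$ shows that this variation is negative unless the polar factors of $T$ obey certain commutation relations.
\item These relations reduce $T$ to matrices with commuting entries, to which the scalar inequality applies.
\end{itemize}
Averaging second variations to prove instability is a familiar device in geometry \cite{ls}.
Since the size of the blocks is unbounded, the extremiser has to be sought in an ultrapower, for which we rely on a theorem of Raynaud \cite{ray}.
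Section \ref{sec:diag} proves the convexity statement and part (c), independently of the other sections.

Throughout, $q=p/2$. By continuity in $p$ we may assume $1<p<\infty$ and $p\ne2$.
By padding with zeros we may assume that $N\ge2$ and that all blocks are square and of equal size.
As in \cite{aud}, $\circ$ denotes entry-wise products and powers, and $S^{[s]}=U|S|^s$ is the \textit{polar power} of $S=U|S|$.
Polar factors are always taken to be partial isometries, with $U^*U$ the support of $|S|$.

\section{Duality\label{sec:dual}}
It is shown in \cite{aud} that (\ref{eq:low}) implies (\ref{eq:high}).
The following weighted version of that argument also keeps track of zero blocks.
\begin{lemma}\label{lem:dual}
Let $p>2$, $1/p+1/p'=1$ and $C=\cC_p(T)$, and suppose that $X=C^{[p-1]}$ has strictly positive entries.
If (\ref{eq:W}) holds for all block matrices, with exponent $p'$ and weights $C\circ X^{\circ(1-p')}$,
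then $\|T\|_p\le\|C\|_p$.
\end{lemma}
\textit{Proof.}
Let $\|Y\|_{p'}=1$ and $y_{ij}=\|Y_{(ij)}\|_{p'}$. Using H\"older's inequality twice,
$$
|\trace TY^*|\le\sum_{i,j}c_{ij}y_{ij}
\le\Big(\sum_{i,j}c_{ij}x_{ij}\Big)^{1/p}\Big(\sum_{i,j}c_{ij}x_{ij}^{1-p'}y_{ij}^{p'}\Big)^{1/p'}.
$$
The first factor equals $\|C\|_p$, and the second is at most 1 by hypothesis. Now maximise over $Y$.
\qed

\section{Reduction to the Weighted Form\label{sec:red}}
The weights are supplied by the function
$$
g_p(B)=\|B^{\circ1/p}\|_p^p,
$$
which is defined on entry-wise non-negative $2\times N$ matrices and is homogeneous of degree 1.
\begin{proposition}\label{prop:convex}
For every $N$, $g_p$ is convex if $1<p<2$ and concave if $p>2$.
\end{proposition}
For $N=2$ this is due to King and Nathanson \cite{kn}. The general case is proved in Section \ref{sec:diag}.

We also need the conjecture for scalar blocks, which is contained in \cite{aud}: for a complex $2\times N$ matrix $Z$,
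\be\label{eq:phase}
\|Z\|_p^p\ge g_p([\,|z_{ij}|^p\,])\qquad(1<p<2),
\ee
with the opposite inequality for $p>2$.
Indeed, replacing the entries of $Z$ by their moduli fixes the diagonal of $ZZ^*$ and does not decrease the modulus of its off-diagonal entry.
The two eigenvalues therefore keep their sum and can only move apart, while $t\mapsto t^q$ is concave for $p<2$ and convex for $p>2$.

Let $1<p<2$ and let $C$ have strictly positive entries. The gradient of $g_p$ at $C^{\circ p}$ is
$$
w_p(C):=C^{[p-1]}\circ C^{\circ(1-p)}.
$$
A convex function lies above its tangent planes, and by homogeneity those of $g_p$ pass through the origin.
Together with (\ref{eq:phase}) this gives
\be\label{eq:tangent}
\sum_{i,j}w_p(C)_{ij}|z_{ij}|^p\le\|Z\|_p^p
\ee
for all complex $Z$, with equality at $Z=C$.

\textit{Proof of Theorem \ref{th:main}(a) and (b), given Theorem \ref{th:transfer}.}
Put $C=\cC_p(T)$ and $G=CC^T$. After an arbitrarily small perturbation of $T$ within the class considered,
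$C$ has rank 2 and no zero column, $G_{12}>0$, and in case (a) no entry of $C$ is zero.
Let $\lambda>\mu>0$ be the eigenvalues of $G$, and let $M=G^{q-1}$. Then $C^{[p-1]}=MC$ and
\be\label{eq:M12}
M_{12}=\frac{\lambda^{q-1}-\mu^{q-1}}{\lambda-\mu}\,G_{12},
\ee
so that $M_{12}$ has the sign of $p-2$.

Let $1<p<2$. Then $C^{[p-1]}$ is strictly negative wherever $C$ vanishes.
Hence, if $T'$ is close enough to $T$ and has no zero block, the weights $w=w_p(\cC_p(T'))$ are admissible, in both cases.
By (\ref{eq:tangent}) and Theorem \ref{th:transfer},
$$
\|\cC_p(T')\|_p^p=W(T')\le\|T'\|_p^p .
$$
Letting $T'\to T$ proves (\ref{eq:low}).

Let $p>2$. Then $X=MC$ has strictly positive entries, and $X^{[p'-1]}=C$.
Thus $w_{p'}(X)=C\circ X^{\circ(1-p')}$. This matrix has the same zeros as $C$, so it is admissible.
By (\ref{eq:tangent}) and Theorem \ref{th:transfer}, both at exponent $p'$, Lemma \ref{lem:dual} applies and gives (\ref{eq:high}).
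\qed

\section{Proof of the Transfer Principle\label{sec:proof}}
In this section $1<p<2$ and $r=p-1$, so that $0<r<1$.

\subsection{A deformation with two scales}
Let $S=U|S|$ be a rectangular matrix, and let $E$ and $F$ be Hermitian matrices for which $ESF$ is defined. Put
\be\label{eq:P}
\cP(S;E,F)=\left\|\,|S^*|^{(p-1)/4}\,(E-UFU^*)\,|S^*|^{(p+1)/4}\right\|_2^2 .
\ee
It is convenient to pass to the Hermitian matrices
$$
H=\twomat{0}{S}{S^*}{0},\qquad K=\twomat{E}{0}{0}{-F}.
$$
We call $H$ the dilation of $S$; note that $\|H\|_p^p=2\|S\|_p^p$.
Its positive and negative parts are $H_\pm=J_\pm|S^*|J_\pm^*$, where $J_\pm^*=2^{-1/2}(UU^*,\ \pm U)$. Therefore
\be\label{eq:P2}
\cP(S;E,F)=4\left\|H_\pm^{(p-1)/4}\,K\,H_\pm^{(p+1)/4}\right\|_2^2
\ee
for either choice of sign.

Let $x_a$ be the eigenvalues of $H$, and $K_{ab}$ the entries of $K$ in a corresponding orthonormal eigenbasis.
For a function $k$ on $\R^2$ write
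$$
\langle k\rangle_S=\sum_{a,b}|K_{ab}|^2\,k(x_a,x_b).
$$
If $E$ and $F$ are contractions, then
\be\label{eq:bound}
|k(x,y)|\le|x|^p+|y|^p\ \mbox{ on }\R^2\quad\Longrightarrow\quad|\langle k\rangle_S|\le4\|S\|_p^p .
\ee
For $z>0$ and real $\epsilon$, define
$$
S_{z,\epsilon}=\twomat{1}{0}{\epsilon E}{1}\twomat{S}{0}{0}{zS}\twomat{1}{-\epsilon F}{0}{1},
\qquad
k_z(x,y)=x\,\frac{|x|^p-|zy|^p}{x-zy},
$$
with $k_z$ extended to $x=zy$ by continuity.
It is essential that the error term in the next lemma does not depend on the dimension.
\begin{lemma}\label{lem:taylor}
There is a constant $c$, depending only on $p$, such that for all Hermitian contractions $E,F$ and all $|\epsilon|\le1/8$,
$$
\left|\,\|S_{z,\epsilon}\|_p^p-(1+z^p)\|S\|_p^p-\frac p2\,\epsilon^2\langle k_z\rangle_S\right|
\le c\,|\epsilon|^3(1+z^p)\|S\|_p^p .
$$
\end{lemma}
\textit{Proof.}
Up to a permutation, the dilation of $S_{z,\epsilon}$ is
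\be\label{eq:dil}
g^*\tilde Hg=\twomat{H}{\epsilon HK}{\epsilon KH}{\ zH+\epsilon^2KHK},
\qquad \tilde H=H\oplus zH,\quad g=\twomat{1}{\epsilon K}{0}{1}.
\ee
We show that $\varphi(\epsilon)=\trace|g^*\tilde Hg|^p$ differs from $\|\tilde H\|_p^p+p\epsilon^2\langle k_z\rangle$
by at most $c|\epsilon|^3\|\tilde H\|_p^p$, for every Hermitian $H$, whether or not it is a dilation.
Replacing $H$ by $H+\eta1$ and letting $\eta\to0$, we may assume that $H$ is invertible.

The matrix (\ref{eq:dil}) is similar to $\tilde Hh$, where
$$
h=\twomat{1+\epsilon^2K^2}{\ \epsilon K}{\epsilon K}{1}.
$$
Now allow $\epsilon$ to be complex in this formula, with $|\epsilon|\le1/4$. Then $\|h-1\|_\infty\le1/2$.
If $\tilde Hh\xi=\zeta\xi$ with $\xi\ne0$, then $\zeta\neq0$, the number $\zeta\,\xi^*h^*\xi=(h\xi)^*\tilde H(h\xi)$ is real,
and $\xi^*h^*\xi$ has positive real part. So $\zeta$ does not lie on the imaginary axis.
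Off that axis the principal branch $\chi(\zeta)=(\zeta^2)^{p/2}$ is holomorphic, and $|\chi(\zeta)|=|\zeta|^p$.
Hence $\trace\chi(\tilde Hh)$ is a holomorphic extension of $\varphi$.
By Weyl's inequality between eigenvalues and singular values \cite[Theorem II.3.6]{bhatia}, its modulus is at most
$\|\tilde Hh\|_p^p\le(3/2)^p\|\tilde H\|_p^p$.
Cauchy's estimates now give the required bound on the Taylor remainder.

The Taylor coefficients are read off from (\ref{eq:dil}) with the divided difference formula for derivatives of matrix functions
\cite[Section V.3]{bhatia}. The linear term vanishes, and the coefficient of $\epsilon^2$ is $p\langle k\rangle$, where
$$
k(x,y)=x^2\,\frac{x^{[r]}-(zy)^{[r]}}{x-zy}+x\,(zy)^{[r]}=k_z(x,y).
$$
\qed

Define $\gamma_z$ by
\be\label{eq:gamma}
k_z(x,y)=|x|^p+z\,x^{[r]}y+z\,\gamma_z(x,y).
\ee
The first two terms will turn out to be first variations. The key fact is that the third has a negative average.
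\begin{lemma}\label{lem:average}
There are constants $c,\kappa>0$, depending only on $p$, such that
$|\gamma_z(x,y)|\le c\min(z^r,1)(|x|^p+|y|^p)$ and
$$
\int_0^\infty\langle\gamma_z\rangle_S\;z^{-r/2}\,\frac{dz}{z}=-\kappa\,\cP(S;E,F).
$$
\end{lemma}
\textit{Proof.}
If $xy=0$ then $\gamma_z(x,y)=0$. Otherwise put $u=z|y/x|$. Then $k_z=|x|^p(1-u^p)/(1\mp u)$, and so
$$
\gamma_z(x,y)=|x|^r|y|\;\frac{u-u^r}{1\mp u},
$$
with the upper sign for $xy>0$ and the lower sign for $xy<0$.
Both fractions are bounded in modulus by a constant times $\min(u^r,1)$, which gives the estimate. Moreover,
$$
\int_0^\infty\gamma_z(x,y)\,z^{-r/2}\frac{dz}z
=|x|^{(p-1)/2}|y|^{(p+1)/2}\int_0^\infty\frac{u^{1-r/2}-u^{r/2}}{1\mp u}\,\frac{du}u .
$$
With the lower sign, the last integral changes sign under $u\mapsto1/u$, so it is zero.
With the upper sign, the integrand is strictly negative because $r<1$; call the integral $-2\kappa$.
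Thus only pairs of eigenvalues of equal sign contribute, and by (\ref{eq:P2})
$$
\sum_{x_ax_b>0}|K_{ab}|^2|x_a|^{(p-1)/2}|x_b|^{(p+1)/2}=\frac12\cP(S;E,F).
$$
\qed

\subsection{Almost extremal matrices}
From here on we assume that $w$ is admissible and that (\ref{eq:W}) holds for scalar blocks but fails for some block matrix $T_0$.
We shall reach a contradiction.

We first perturb the right-hand side of (\ref{eq:W}), so that the second variation also detects individual rows and columns.
If $\ell$ is a block row or block column and $m\ge1$ is an integer, let $T^{\ell,m}$ be the result of dividing all blocks of $T$ outside $\ell$ by $m$. Put
$$
\cG(T)=\|T\|_p^p+\delta\sum_\ell\sum_{m\ge1}2^{-m}\|T^{\ell,m}\|_p^p,
$$
with $\delta>0$ so small that $W(T_0)>\cG(T_0)$.
Let $\theta$ be the supremum of $W(T)/\cG(T)$ over all non-zero $T$, with blocks of any size.
Then $1<\theta\le\sum|w_{ij}|$, and
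$$
\cF:=\theta\cG-W\ge0
$$
on all block matrices. Choose matrices $T_n$ with square blocks such that $\|T_n\|_p=1$ and $\cF(T_n)\to0$.

We can write $\cF(T)=\sum_\nu c_\nu\|L_\nu T\|_p^p$, where $\sum|c_\nu|<\infty$ and each $L_\nu$ multiplies the block rows and block columns
by numbers in $[0,1]$. In particular $\|L_\nu T\|_p\le\|T\|_p$.
\begin{lemma}\label{lem:stab}
For any sequences $E_n$, $F_n$ of block diagonal Hermitian contractions of matching sizes,
$$
\limsup_{n\to\infty}\ \sum_\nu c_\nu\,\cP(L_\nu T_n;E_n,F_n)\le0 .
$$
\end{lemma}
\textit{Proof.}
Let $\sigma_n(k)=\sum_\nu c_\nu\langle k\rangle_{L_\nu T_n}$, computed with $E_n$ and $F_n$.
Since these are block diagonal, $(T_n)_{z,\epsilon}$ can be regrouped as a $2\times N$ block matrix with blocks of twice the size,
and the deformation commutes with every $L_\nu$. Lemma \ref{lem:taylor} gives, for fixed $z$ and uniformly in $n$,
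$$
0\le\cF\big((T_n)_{z,\epsilon}\big)=(1+z^p)\cF(T_n)+\frac p2\,\epsilon^2\sigma_n(k_z)+O(|\epsilon|^3).
$$
Letting $n\to\infty$ and then $\epsilon\to0$, we get $\liminf_n\sigma_n(k_z)\ge0$.

Next we show that first variations vanish in the limit.
The Clarkson--McCarthy inequality \cite{mcc} states that $\|S+D\|_p^p+\|S-D\|_p^p\le2\|S\|_p^p+2\|D\|_p^p$.
By convexity, it follows that $\|S+D\|_p^p$ differs from its first order Taylor approximation at $S$ by at most $2\|D\|_p^p$.
So if $D_n$ is bounded in $p$-norm and $d_n$ is the derivative of $\cF$ at $T_n$ in the direction $D_n$, then
$$
0\le\cF(T_n+tD_n)\le\cF(T_n)+td_n+O(|t|^p)
$$
for real $t$, uniformly in $n$. This forces $d_n\to0$.

The dilations of $E^2S+SF^2$ and $-ESF$ are $K^2H+HK^2$ and $KHK$.
The derivatives of $\|S\|_p^p$ in these two directions are therefore $p\langle|x|^p\rangle_S$ and $\frac p2\langle x^{[r]}y\rangle_S$.
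Taking $D_n=E_n^2T_n+T_nF_n^2$ and $D_n=-E_nT_nF_n$, we conclude that $\sigma_n(|x|^p)\to0$ and $\sigma_n(x^{[r]}y)\to0$.

By (\ref{eq:gamma}), $\liminf_n\sigma_n(\gamma_z)\ge0$ for every $z>0$.
By (\ref{eq:bound}) and Lemma \ref{lem:average}, $|\sigma_n(\gamma_z)|$ is at most a constant times $\min(z^r,1)$,
which is integrable against $z^{-r/2}dz/z$. Fatou's lemma and the identity in Lemma \ref{lem:average} complete the proof.
\qed

\subsection{An exact extremiser}
We recall some properties of Haagerup's spaces $L_s(\cM)$, $0<s<\infty$, over a von Neumann algebra $\cM$; see \cite{px}.
These spaces and $\cM$ itself lie in a single $*$-algebra, that of the measurable operators affiliated with a larger, semifinite, von Neumann algebra.
In this algebra $xy=0$ if and only if the right support of $x$ is orthogonal to the left support of $y$.
If $x=u|x|\in L_s(\cM)$, then $u\in\cM$ and $\|x\|_s^s=\tr|x|^s$, where $\tr$ is a faithful positive functional on $L_1(\cM)$.
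H\"older's inequality holds. The map $x\mapsto|x|$ and the power maps between the positive cones are norm continuous \cite{ray}.
If a bounded net $a_\alpha$ in $\cM$ tends strongly to 0, then $\|a_\alpha x\|_s\to0$.
Finally, the $k\times k$ matrices over $L_s(\cM)$ form $L_s(M_k(\cM))$.

Let $\cS_s$ be the Schatten class on $\ell_2$, and let $\cU$ be a free ultrafilter on $\N$.
\begin{proposition}[Raynaud \cite{ray}; see also \cite{rx}]
There is a von Neumann algebra $\cM$, containing the ultrapower $B(\ell_2)_\cU$ as a weak$^*$ dense unital $C^*$-subalgebra,
together with isometric identifications $(\cS_s)_\cU=L_s(\cM)$ for all $0<s<\infty$.
These identifications preserve adjoints, positivity, absolute values, powers of positive elements, products,
and the left and right actions of $B(\ell_2)_\cU$.
\end{proposition}
Applied to a finite direct sum of copies of $\ell_2$, this gives the same statement for matrices over these spaces.

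Regard the blocks of $T_n$ as operators on $\ell_2$. For the rest of this section, $T$ denotes the $2\times N$ matrix over $L_p(\cM)$
represented by the sequence $(T_n)$. We have $\|T\|_p=1$ and $\cF(T)=0$, and hence
\be\label{eq:bad}
W(T)=\theta\cG(T)>\|T\|_p^p .
\ee
The inequality $\cF\ge0$ extends by density to blocks in $\cS_p$. It therefore holds for all block matrices whose blocks are
finite matrices over $L_p(\cM)$.

Formulas (\ref{eq:P}) and (\ref{eq:P2}) make sense, and agree, for a matrix $S=U|S|$ over $L_p(\cM)$ and self-adjoint matrices $E,F$ over $\cM$.
We say that $(E,F)$ is \textit{parallel along} $S$ if $\cP(S;E,F)=0$. This is equivalent to
$$
UFU^*=eEe,\qquad e=UU^*,
$$
and also to $(F,E)$ being parallel along $S^*$.
\begin{lemma}\label{lem:parallel}
Let $E=E_1\oplus E_2$ and $F=F_1\oplus\cdots\oplus F_N$, with self-adjoint $E_i,F_j\in\cM$.
Suppose that $(E_i,F_j)$ is parallel along $T_{(ij)}$ whenever $w_{ij}>0$.
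Then, for all $i$ and $j$, $(E_i,F)$ is parallel along the $i$-th row of $T$, and $(E,F_j)$ is parallel along the $j$-th column.
\end{lemma}
\textit{Proof.}
We claim that, for all self-adjoint $E_i,F_j\in\cM$,
\be\label{eq:stab}
\theta\delta\sum_{\ell,m}2^{-m}\cP(T^{\ell,m};E,F)\le\sum_{i,j}w_{ij}\cP(T_{(ij)};E_i,F_j).
\ee
Suppose first that $E_i,F_j$ are represented by bounded self-adjoint sequences in $B(\ell_2)$.
Compressing the $n$-th terms to the finite-dimensional space that carries the blocks of $T_n$ does not alter the values of $\cP$.
After rescaling, (\ref{eq:stab}) follows from Lemma \ref{lem:stab}, formula (\ref{eq:P2}) and Raynaud's theorem,
on dropping the non-negative term $\theta\cP(T;E,F)$.
The general case follows from Kaplansky's density theorem, since both sides are continuous under bounded strong convergence of $E$ and $F$.

Under the hypothesis of the lemma the right-hand side of (\ref{eq:stab}) is at most 0.
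So $\cP(T^{\ell,m};E,F)=0$ for all $\ell$ and $m$.
By (\ref{eq:P2}), $\cP$ is continuous in its first argument, and we may let $m\to\infty$.
\qed

\subsection{Three algebraic lemmas}
The first lemma is the standard argument for fixed points of completely positive maps (compare \cite{choi}).
\begin{lemma}\label{lem:fix}
Let $\cR\subset\cM$ be a von Neumann subalgebra containing 1. Let $u_1,\ldots,u_k\in\cM$ be such that
$e=\sum_ju_ju_j^*$ is a projection in $\cR$, and $\sum_ju_jKu_j^*=eKe$ for all self-adjoint $K\in\cR$.
Then every $u_j$ lies in $e\cM e$ and commutes with $e\cR e$.
\end{lemma}
\textit{Proof.}
Clearly $u_j=eu_j$, and the choice $K=1-e$ gives $u_j=u_je$. For self-adjoint $K\in e\cR e$,
$$
\sum_j(Ku_j-u_jK)(Ku_j-u_jK)^*=K^2-K^2-K^2+K^2=0 .
$$
\qed

The second is a form of the Fuglede--Putnam theorem, with Rosenblum's proof \cite{ros}.
\begin{lemma}\label{lem:fp}
Let $R\in L_p(\cM)$ be positive and let $x,y\in\cM$ be normal. If $Rx=yR$, then $x$ commutes with $R$.
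\end{lemma}
\textit{Proof.}
For complex $\zeta$ we have $R=e^{-\bar\zeta y}Re^{\bar\zeta x}$, and therefore
$$
e^{\zeta y^*}Re^{-\zeta x^*}=e^{\zeta y^*-\bar\zeta y}\,R\,e^{\bar\zeta x-\zeta x^*}.
$$
The left-hand side is an entire function with values in the Banach space $L_p(\cM)$. The exponentials on the right are unitary,
so this function is bounded and hence constant. Differentiating gives $y^*R=Rx^*$, that is, $Ry=xR$.
Thus $R^2x=RyR=xR^2$, and $x$ commutes with $R=(R^2)^{1/2}$.
\qed

The third is the only place where the scalar hypothesis is used.
\begin{lemma}\label{lem:comm}
Let $Z$ be a $2\times N$ matrix over $L_p(\cM)$ whose entries, together with their adjoints, all commute. Then $W(Z)\le\|Z\|_p^p$.
\end{lemma}
\textit{Proof.}
The real and imaginary parts of the entries are commuting self-adjoint measurable operators.
Their resolvents commute as well, so they are all affiliated with one abelian von Neumann algebra and can be treated as measurable functions.
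Applying the scalar case of (\ref{eq:W}) pointwise gives
$$
\sum_{i,j}w_{ij}|Z_{ij}|^p\le(|Z^*|^p)_{11}+(|Z^*|^p)_{22}.
$$
Both sides belong to $L_1(\cM)$. Apply $\tr$.
\qed

Since $w$ is admissible, one of the following two cases occurs. In each of them we contradict (\ref{eq:bad}).

\subsection{At most one column has two positive weights}
Multiplying the block rows and block columns of $T_n$ by unitaries does not affect $\cF(T_n)$.
We use the two row unitaries to make both blocks PSD in the column with two positive weights, if there is one.
In every other column we use the column unitary to make the block of positive weight PSD, if there is one.
So we may assume that $T_{(ij)}\ge0$ whenever $w_{ij}>0$.

For every self-adjoint $K\in\cM$, the pair $(K,K)$ is parallel along any positive element.
Lemma \ref{lem:parallel} therefore applies with all $E_i$ and $F_j$ equal to $K$.
Write the $i$-th row of $T$ in polar form as $R_i(u_1,\ldots,u_N)$, where $R_i\ge0$ has support $e=\sum u_ju_j^*$.
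By Lemma \ref{lem:fix} with $\cR=\cM$, each $u_j$ lies in the centre of $e\cM e$, and so is $e$ times a central element of $\cM$.
Denoting the entries of $T$ again by $A_k$ and $B_k$, we obtain
$$
A_k=\alpha_kR_1,\qquad B_k=\beta_kR_2,
$$
with $\alpha_k,\beta_k$ in the centre of $\cM$.
The same argument, applied to the adjoint of the $k$-th column, shows that $A_k$ and $B_k$ are central multiples of a single positive operator.
In particular they commute, so $\alpha_k\beta_k[R_1,R_2]=0$.

Let $\pi$ be the supremum of the supports of the elements $\alpha_k\beta_k$. It is a central projection, and $\pi[R_1,R_2]=0$.
Hence Lemma \ref{lem:comm} applies to $\pi T$.
It also applies to each of the two matrices obtained from $(1-\pi)T$ by setting one row to zero.
Since $(1-\pi)A_kB_k^*=0$ for all $k$, the matrix $(1-\pi)TT^*$ is diagonal.
Thus $\|T\|_p^p$ is the sum of the values of $\|\cdot\|_p^p$ on these three matrices, and the same is true of $W$.
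It follows that $W(T)\le\|T\|_p^p$, contrary to (\ref{eq:bad}).

\subsection{$N=2$ and all four weights are positive\label{sec:cycle}}
We first show that the supports of the entries match. Let $e_{ij}$ be the left support of $T_{(ij)}$.
For $\epsilon>0$, define $T'$ by widening the first block column:
$$
T'_{(i1)}=(T_{(i1)},\ \epsilon T_{(i2)}),\qquad T'_{(i2)}=T_{(i2)}.
$$
If $L$ is one of the maps $T\mapsto T^{\ell,m}$ (the identity when $m=1$), then
$(LT')(LT')^*\le(1+m^2\epsilon^2)(LT)(LT)^*$. Hence $\cG(T')\le\cG(T)+O(\epsilon^2)$.
On the other hand, the average of $T'_{(i1)}$ and $(2e_{i1}-1)\,T'_{(i1)}\,(1\oplus-1)$ is the row
$(T_{(i1)},\ \epsilon(1-e_{i1})T_{(i2)})$, whose entries have orthogonal left supports. So
$$
\|T'_{(i1)}\|_p^p\ge\|T_{(i1)}\|_p^p+\epsilon^p\|(1-e_{i1})T_{(i2)}\|_p^p .
$$
Using $\cF(T)=0$, we find
$$
0\le\cF(T')\le O(\epsilon^2)-\epsilon^p\sum_iw_{i1}\|(1-e_{i1})T_{(i2)}\|_p^p .
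$$
As $p<2$, this forces $e_{i2}\le e_{i1}$.
We may interchange the two columns in this argument, and we may also apply it to $T^*$.
It follows that the left support of $T_{(ij)}$ depends only on $i$, and its right support only on $j$.

Let $U_{ij}$ be the polar factor of $T_{(ij)}$, and put $l_i=U_{11}U_{i1}^*$.
Replace $T_{(ij)}$ by $l_iT_{(ij)}U_{1j}^*$, and $\cM$ by $e_{11}\cM e_{11}$.
No norm changes, so (\ref{eq:bad}) still holds. Lemma \ref{lem:parallel} also remains valid, as one sees by applying it
to the old matrix with $l_i^*E_il_i$ and $U_{1j}^*F_jU_{1j}$.
All four entries now have left and right support 1. The entries $T_{(11)}$, $T_{(12)}$ and $T_{(21)}$ are positive,
and the polar factor of $T_{(22)}$ is a unitary $V\in\cM$.

Let $\cR$ be the commutant of $V$ in $\cM$, and let $\cZ$ be the commutant of $\cR$ in $\cM$.
Since $V\in\cR$, we have $\cZ\subset\cR$. Therefore $\cZ$ is \textit{abelian}.

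For self-adjoint $K\in\cR$, the pair $(K,K)$ is parallel along all four entries, so Lemma \ref{lem:parallel} applies with $E_i=F_j=K$.
Write the polar decompositions of the rows and of the columns of $T$ as
$$
T_{(ij)}=R_iu_{ij}=v_{ij}R'_j ,
$$
where $R_i$ and $R'_j$ are positive with support 1. By Lemma \ref{lem:fix} with $e=1$, all $u_{ij}$ and $v_{ij}$ belong to $\cZ$.
They have support 1 because the $T_{(ij)}$ do, so they can be cancelled from products.

For $x\in\cZ$ we have
$$
[x,R_i]\,u_{ij}=[x,T_{(ij)}]=v_{ij}\,[x,R'_j].
$$
So if $x$ commutes with one of $R_1,R_2,R'_1,R'_2$, it commutes with all four. Such elements $x$ form a $*$-subalgebra $\cZ_0$ of $\cZ$.

For $(i,j)\ne(2,2)$ the entry $T_{(ij)}$ is self-adjoint, which means that $R_iu_{ij}=u_{ij}^*R_i$ and $R'_jv_{ij}^*=v_{ij}R'_j$.
By Lemma \ref{lem:fp}, $u_{ij}$ and $v_{ij}$ lie in $\cZ_0$.
Eliminating between the three relations $u_{ij}R_i=v_{ij}R'_j$ gives
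\be\label{eq:elim}
v_{11}u_{21}R_2=u_{11}v_{21}R_1,\qquad \xi R_2=\eta R'_2,
\ee
where $\xi=u_{12}v_{11}u_{21}$ and $\eta=u_{11}v_{21}v_{12}$ are elements of $\cZ_0$ with support 1.
The first relation in (\ref{eq:elim}) shows that $R_1$ and $R_2$ commute. The second gives
$$
R_2(u_{22}\eta)=v_{22}R'_2\eta=(v_{22}\xi)R_2 .
$$
By Lemma \ref{lem:fp} again, $0=[u_{22}\eta,R_2]=[u_{22},R_2]\eta$, so $u_{22}\in\cZ_0$ too.

Thus the entries $R_iu_{ij}$ of $T$ and their adjoints all commute, and Lemma \ref{lem:comm} contradicts (\ref{eq:bad}).
This completes the proof of Theorem \ref{th:transfer}.
\qed

\section{Diagonal blocks, and what remains open for $N\ge3$\label{sec:diag}}
\textit{Proof of Proposition \ref{prop:convex}.}
We must show that $g_p/(2-p)$ is convex. By continuity it suffices to consider segments $B+t\Delta$ of matrices with strictly positive entries
that contain a matrix of rank 2. On such a segment $g_p$ is continuously differentiable,
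and $C=(B+t\Delta)^{\circ1/p}$ has rank 2 for all but at most two values of $t$.
It is therefore enough to show that
$$
\Sigma:=\frac1{p(2-p)}\,\frac{d^2}{dt^2}\trace G^q\ge0,\qquad G=CC^T,
$$
wherever $C$ has rank 2.

Let $(a_k)$ and $(b_k)$ be the rows of $C$, and write the rows of its derivative $D=C'$ as $(a_k\xi_k)$ and $(b_k\eta_k)$.
Since $C^{\circ p}$ is affine in $t$, the rows of $C''$ are $(1-p)(a_k\xi_k^2)$ and $(1-p)(b_k\eta_k^2)$.
Let $\lambda>\mu>0$ be the eigenvalues of $G$, and put
$$
M=G^{q-1},\qquad d_s=\frac{\lambda^s-\mu^s}{\lambda-\mu},\qquad\omega=\frac{d_{q-1}}{p-2}>0 .
$$
We have $(\trace G^q)''=q\trace MG''+q\trace M'G'$, and
\beas
\frac12\trace MG''&=&\trace MDD^T+\trace MC''C^T\\
&=&(2-p)\trace MDD^T-(p-1)M_{12}\sum_ka_kb_k(\xi_k-\eta_k)^2 .
\eeas
By (\ref{eq:M12}), $M_{12}=(p-2)\omega G_{12}$. Hence
\be\label{eq:Sigma}
\Sigma=\trace MDD^T+(p-1)\,\omega\,G_{12}\sum_ka_kb_k(\xi_k-\eta_k)^2-\frac{\trace M'G'}{2(p-2)} .
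\ee

All three terms can be controlled by the $2\times2$ matrix $\Phi=DC^T$, which removes the dependence on $N$.
First, $G'=\Phi+\Phi^T$. Secondly, $C^TG^{-1}C$ is a projection, so $DD^T\ge\Phi G^{-1}\Phi^T$.
Thirdly, $G_{12}=\sum a_kb_k$, so by the Cauchy--Schwarz inequality
$$
G_{12}\sum_ka_kb_k(\xi_k-\eta_k)^2\ge\Big(\sum_ka_kb_k(\xi_k-\eta_k)\Big)^2=(\Phi_{12}-\Phi_{21})^2 .
$$
The right-hand side is invariant under orthogonal changes of basis, so we may now diagonalise $G$.
In that basis let $\Phi$ have rows $(\alpha,u)$ and $(v,\beta)$. Then
\beas
\trace M\Phi G^{-1}\Phi^T&=&\lambda^{q-2}\alpha^2+\mu^{q-2}\beta^2+\frac{\lambda^{q-1}}{\mu}u^2+\frac{\mu^{q-1}}{\lambda}v^2,\\
\frac{\trace M'G'}{2(p-2)}&=&\lambda^{q-2}\alpha^2+\mu^{q-2}\beta^2+\omega(u+v)^2 .
\eeas
On inserting these in (\ref{eq:Sigma}), the terms in $\alpha$ and $\beta$ cancel.
Using $\lambda^{q-1}+\mu d_{q-1}=\mu^{q-1}+\lambda d_{q-1}=d_q$, we are left with
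\beas
\Sigma&\ge&\frac{\lambda^{q-1}}{\mu}u^2+\frac{\mu^{q-1}}{\lambda}v^2+(p-1)\omega(u-v)^2-\omega(u+v)^2\\
&=&d_q\Big(\frac{u^2}\mu+\frac{v^2}\lambda\Big)-2p\,\omega\,uv .
\eeas
This is non-negative provided that $d_q\ge p\,\omega\sqrt{\lambda\mu}$. With $\lambda/\mu=e^{2\phi}$, the condition reads
$$
\frac{\sinh q\phi}{q}\ge\frac{\sinh(q-1)\phi}{q-1}.
$$
It holds because $\sinh(s\phi)/s$ increases with $|s|$, and $|q-1|\le q$ for $p\ge1$.
\qed

\textit{Proof of Theorem \ref{th:main}(c).}
We follow the reduction in \cite{kn,aud}. A matrix with diagonal blocks is, up to permutations, a direct sum of scalar $2\times N$ matrices $Z_m$.
Let $P_m=[\,|(Z_m)_{ij}|^p\,]$, so that $\sum_mP_m=\cC_p(T)^{\circ p}$.
For $1<p<2$ the function $g_p$ is convex and homogeneous, hence subadditive, and (\ref{eq:phase}) gives
$$
\|T\|_p^p=\sum_m\|Z_m\|_p^p\ge\sum_mg_p(P_m)\ge g_p\Big(\sum_mP_m\Big)=\|\cC_p(T)\|_p^p .
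$$
For $p>2$ both inequalities are reversed.
\qed

\textit{Remark.}
Since Proposition \ref{prop:convex} holds for every $N$, the full conjecture would follow from Theorem \ref{th:transfer}
without the admissibility assumption. That assumption is not used up to and including Lemma \ref{lem:comm}.
The obstacle lies in Section \ref{sec:cycle}. With three columns of positive weights, the single unitary $V$ is replaced by two unitaries.
These need not commute, and then $\cZ$ need not be abelian.

\end{document}
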